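\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ree}{{\mathbb{R}^{n+1}}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\Lloc}{\mathrm{L}_{\mathrm{loc}}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\dhalf}{D_t^{1/2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Time regularity for parabolic systems]{An elementary proof of time regularity for linear parabolic systems with measurable coefficients}
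\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K40. Secondary: 35B65.}
\keywords{Parabolic systems, H\"older continuity in time, energy identity, hole-filling}

\begin{document}

\begin{abstract}
Auscher, Bortz, Egert and Saari proved that weak solutions of linear parabolic systems with measurable coefficients are locally H\"older continuous in time with values in $\L^p$ for some $p>2$. We give a short proof, with explicit exponents, that uses only the energy identity, a differential inequality and the Gagliardo--Nirenberg inequality.

\medskip
\noindent\textsc{R\'esum\'e.}
On donne une preuve courte, avec des exposants explicites, du th\'eor\`eme de r\'egularit\'e h\"old\'erienne en temps d'Auscher, Bortz, Egert et Saari. Elle n'utilise que l'identit\'e d'\'energie, une in\'egalit\'e diff\'erentielle et l'in\'egalit\'e de Gagliardo--Nirenberg.
\end{abstract}

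\maketitle

\section{Introduction}

We consider linear parabolic systems
\begin{equation}\label{eq:system}
 \partial_t u-\div A(t,x)\nabla u=f+\div F
\end{equation}
on an open cylinder $\Omega\subseteq\R\times\R^n$, $n\ge1$. The coefficients are complex, bounded and merely measurable in $(t,x)$, and they satisfy a weak G\aa rding inequality. Of a weak solution we ask only that $u,\nabla u\in\Lloc^2(\Omega)$.

Such solutions can be unbounded, even for a single homogeneous equation. Examples are due to Frehse--Meinel for $n\ge3$, to Mooney for $n\ge2$ and to Auscher--Egert--Kosmala for $n=1$, see \cite{AEK} and its references. On the positive side, Lions' theory \cite{Lions} gives continuity in time with values in $\Lloc^2$. Ne\v cas--\v Sver\'ak \cite{NS} raised the spatial exponent above $2$ for real coefficients, and Giaquinta--Struwe \cite{GS} proved higher integrability of $\nabla u$. Our subject is the following result of Auscher, Bortz, Egert and Saari \cite[Thm.~1.1]{ABES}.

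\begin{thm}\label{thm:main}
There is $p>2$, depending only on ellipticity and dimensions, such that for every weak solution of $\partial_t u-\div A(t,x)\nabla u=0$ the map $t\mapsto u(t,\cdot)$ is locally bounded and locally H\"older continuous into $\Lloc^p$.
\end{thm}

The earlier proofs known to us first show that a derivative of $u$ has higher integrability. In \cite{ABES} this is done for the half-order time derivative of the localized solution. The starting point is a hidden coercivity of the parabolic operator, which is combined either with a Gehring lemma with tail or with \v Sne\u\i berg's extrapolation theorem. The shorter proof of Bortz--Egert--Saari \cite{BES}, which also covers systems of $p$-Laplace type, takes higher integrability of the gradient \cite{GS,KL} as its input and continues with Mihlin's theorem and complex interpolation. For evolution equations in Hilbert spaces, Disser--ter Elst--Rehberg \cite{DtER} obtained H\"older continuity in time from maximal regularity and \v Sne\u\i berg's theorem. Bechtel--Veraar \cite{BV} proved a stochastic counterpart by Stein interpolation.

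We show that Theorem~\ref{thm:main} needs no higher integrability of any derivative. It follows from one energy estimate, without the Fourier transform, maximal functions, covering arguments or interpolation of operators.

\subsection{Strategy of the proof}

As in \cite{ABES}, we multiply $u$ by a cut-off function to get a solution $v$ on $\ree$. Let $e(t):=\|\nabla v(t)\|_2^2$. We freeze a time $s$ and test the equation on $(s,t)$ with $v-v(s)$. This function vanishes at time $s$, so there is no boundary term to pay for, and up to lower order terms we obtain
\begin{equation}\label{eq:idea}
 \|v(t)-v(s)\|_2^2+\int_s^t e\lesssim (t-s)\,e(s).
\end{equation}
For $E(h):=\int_{t-h}^t e$ this implies $\eps E(h)\le hE'(h)$ with some $\eps>0$, and hence $E(h)\lesssim h^\eps$. Consequently, there is $s\in(t-h,t)$ with $e(s)\lesssim h^{\eps-1}$, and by \eqref{eq:idea} this time also satisfies $\|v(t)-v(s)\|_2^2\lesssim h^\eps$. The Gagliardo--Nirenberg inequality turns these two bounds into an $\L^p$ bound that is summable over dyadic $h$.

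The individual devices are classical. Deriving energy decay from a differential inequality goes back to Morrey's work on elliptic equations in the plane \cite{Morrey}, and its discrete form is Widman's hole-filling \cite{Widman}. Differences of time slices are familiar test functions in compactness proofs, see for instance \cite{AL}. The dyadic summation is the one used for Campanato spaces. Our contribution is the observation that \eqref{eq:idea} permits hole-filling in the time variable alone, and that this suffices for Theorem~\ref{thm:main}. We are not aware of an earlier appearance of this argument.

\subsection{Main results}

Let $\lambda$ be the G\aa rding constant and $\Lambda$ the bound for $A$, and put
\begin{equation}\label{eq:exponents}
 \eps:=\frac{\lambda^2}{3\Lambda^2},\qquad \alpha:=\frac12-\frac1p,\qquad \beta:=\frac{\eps-n\alpha}{2}.
\end{equation}
We prove the following.
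\begin{enumerate}
\item[(i)] Theorem~\ref{thm:main} holds for every $p>2$ with $\beta>0$, with H\"older exponent $\beta$ and a bound in terms of the $\L^2$ norm of $u$ (Theorem~\ref{thm:local}). As soon as $(n+2)\alpha\le\eps$, the exponent $\beta$ is at least the exponent $\alpha$ of \cite{ABES}.
\item[(ii)] If $f\in\Lloc^{p_*}$ and $F\in\Lloc^p$, where $p>2$ is close to $2$ and $1/p_*=1/p+1/(n+2)$, then the localized solution is $\alpha$-H\"older continuous into $\L^p$, and its gradient and half-order time derivatives belong to $\L^p$ (Theorem~\ref{thm:inhom}).
\end{enumerate}
After fixing notation in Section~\ref{sec:notation}, we give the complete proof of (i) in Sections~\ref{sec:global} and~\ref{sec:local}.

Statement (ii) comprises the refinements in \cite[Thms.~6.1 and~8.1]{ABES}. It is not needed for Theorem~\ref{thm:main}, and we include it in Section~\ref{sec:inhom} to show that these refinements have a short proof as well. That section does use Fourier multipliers. It replaces hidden coercivity and the theorems of Gehring and \v Sne\u\i berg by one Neumann series. This is Meyers' perturbation method \cite{Meyers}, whose parabolic versions go back to \cite{BLP,Groger}, and we claim no novelty for it.

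\section{Notation and basic definitions}\label{sec:notation}

Solutions take values in $\IC^m$, and $\nabla$ and $\div$ act in $x$. We write $v(t)=v(t,\cdot)$. The norm $\|\cdot\|_p$ is taken over $\R^n$ for functions of $x$ and over $\ree$ for functions of $(t,x)$. We set
\[
 \|v\|_{\Cont^\beta(\L^p)}:=\sup_{t\in\R}\|v(t)\|_p+\sup_{t\ne s}\frac{\|v(t)-v(s)\|_p}{|t-s|^\beta}.
\]
Cut-off functions are real-valued.

\subsection{Ellipticity}

The matrix $A(t,x)$ acts on $\IC^{mn}$ and is measurable on $\ree$. We assume that for some $0<\lambda\le\Lambda$ and $\kappa\ge0$ its operator norm is at most $\Lambda$ and, for almost every $t$,
\begin{equation}\label{eq:garding}
 \Re\int_{\R^n}A(t,x)\nabla w\cdot\overline{\nabla w}\dd x\ge\lambda\|\nabla w\|_2^2-\kappa\|w\|_2^2,\qquad w\in\W^{1,2}(\R^n).
\end{equation}
These are the hypotheses of \cite{ABES}. By \emph{ellipticity} we mean $\lambda,\Lambda,\kappa$, and by \emph{dimensions} we mean $n,m$. Implicit constants may always depend on these numbers and on $p$. Note that $\eps\le1/3$ in \eqref{eq:exponents}.

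\subsection{Weak solutions}

A cylinder is the product of an open interval and an open ball. Given a cylinder $\Omega$ and $f,F\in\Lloc^1(\Omega)$, a \emph{weak solution} in $\Omega$ is a function $u$ with $u,\nabla u\in\Lloc^2(\Omega)$ that satisfies \eqref{eq:system} in the sense of distributions. The same definition applies on $\ree$, where we use the space $V:=\L^2(\R;\W^{1,2}(\R^n))$.

\subsection{Two classical tools}

The proof of Theorem~\ref{thm:main} quotes two results. The first is the energy identity \cite[Prop.~III.1.2]{Showalter}. If $J$ is a compact interval, $w\in\L^2(J;\W^{1,2}(\R^n))$ and $\partial_tw\in\L^2(J;\W^{-1,2}(\R^n))$, then $w$ has a representative in $\Cont(J;\L^2(\R^n))$, the function $\|w(t)\|_2^2$ is absolutely continuous, and almost everywhere
\begin{equation}\label{eq:energy}
 \frac{\mathrm d}{\mathrm dt}\|w(t)\|_2^2=2\Re\langle\partial_tw(t),w(t)\rangle .
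\end{equation}
We always use this representative. The second is the Gagliardo--Nirenberg inequality \cite{Nirenberg}. If $2\le p<\infty$ and $n\alpha<1$, then
\begin{equation}\label{eq:GN}
 \|w\|_p\lesssim\|w\|_2^{1-n\alpha}\|\nabla w\|_2^{n\alpha},\qquad w\in\W^{1,2}(\R^n).
\end{equation}

\section{The global estimate: Hole-filling in time}\label{sec:global}

We begin on the whole space, with data of the kind that a cut-off function will produce.

\begin{prop}\label{prop:global}
Let $v\in V$ be a weak solution of $\partial_tv-\div A\nabla v=f+\div F$ in $\ree$ with
\begin{equation}\label{eq:normal}
 \sup_t\|v(t)\|_2+\|\nabla v\|_2+\|f\|_2+\esssup_t\|F(t)\|_2\le1 .
\end{equation}
If $p\ge2$ is such that $\beta>0$, then $\|v\|_{\Cont^\beta(\L^p)}\lesssim1$.
\end{prop}

We fix such a $v$ for the rest of the section. By the equation, $\partial_tv\in\L^2(J;\W^{-1,2}(\R^n))$ for all compact $J$, so $v(t)\in\L^2(\R^n)$ is defined for every $t$. Put $e(t):=\|\nabla v(t)\|_2^2$, with $e(t)=\infty$ if $v(t)\notin\W^{1,2}(\R^n)$. Then $\int_\R e\le1$. The first of two lemmas is the precise form of \eqref{eq:idea}.

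\begin{lem}\label{lem:freeze}
There is $C=C(\lambda,\kappa)$ such that, whenever $0<t-s\le1$,
\[
 \frac1\lambda\|v(t)-v(s)\|_2^2+\int_s^te\le\frac1\eps(t-s)\,e(s)+C(t-s)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume $e(s)<\infty$. Then \eqref{eq:energy} applies to $w:=v-v(s)$, and $\partial_tw=\partial_tv$. By the equation, \eqref{eq:garding} and \eqref{eq:normal}, at almost every time $t$ we have
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\|w(t)\|_2^2
 &=2\Re\int_{\R^n}-(A\nabla v+F)\cdot\overline{(\nabla v-\nabla v(s))}+f\cdot\overline w\dd x\\
 &\le-2\lambda e(t)+2\kappa+2\Lambda\sqrt{e(t)e(s)}+2\sqrt{e(t)}+2\sqrt{e(s)}+4\|f(t)\|_2\\
 &\le-\lambda e(t)+\Big(\frac{2\Lambda^2}{\lambda}+\lambda\Big)e(s)+2\kappa+\frac3\lambda+4\|f(t)\|_2 .
\end{align*}
In the last step we applied $2ab\le\delta a^2+b^2/\delta$ to the three terms with square roots, with $\delta=\lambda/2$, $\lambda/2$ and $\lambda$, respectively. The coefficient of $e(s)$ is at most $3\Lambda^2/\lambda=\lambda/\eps$. Now integrate from $s$ to $t$, use $w(s)=0$ and $\int_s^t\|f(\sigma)\|_2\dd\sigma\le(t-s)^{1/2}$, and divide by $\lambda$.
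\end{proof}

\begin{lem}\label{lem:decay}
For all $t\in\R$ and $0<h\le1$ we have $\int_{t-h}^te\lesssim h^\eps$.
\end{lem}

\begin{proof}
The function $E(h):=\int_{t-h}^te$ is absolutely continuous with $E'(h)=e(t-h)$ almost everywhere. Lemma~\ref{lem:freeze} with $s=t-h$ gives $\eps E\le hE'+Ch^{1/2}$, that is,
\[
 (h^{-\eps}E)'\ge-Ch^{-1/2-\eps}\qquad\text{for almost every }h\in(0,1).
\]
Since $\eps\le1/3$, integration from $h$ to $1$ yields $h^{-\eps}E(h)\le E(1)+6C\le1+6C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Given $t\in\R$ and $0<h\le1/2$, choose $s\in(t-h,t)$ with $h\,e(s)\le\int_{t-h}^te$ and set $v_{t,h}:=v(s)$. Lemmas~\ref{lem:decay} and~\ref{lem:freeze} show that
\begin{equation}\label{eq:approx}
 \|\nabla v_{t,h}\|_2\lesssim h^{(\eps-1)/2},\qquad \|v(t')-v_{t,h}\|_2\lesssim h^{\eps/2}\quad\text{for }t\le t'\le t+h .
\end{equation}
Fix such a $t'$ and let $h_k:=2^{-k}h$. Put $z_0:=v_{t,h}$ and $z_k:=v_{t',h_k}$ for $k\ge1$. By \eqref{eq:approx} we have $\|\nabla z_k\|_2\lesssim h_k^{(\eps-1)/2}$ and $\|v(t')-z_k\|_2\lesssim h_k^{\eps/2}$ for all $k\ge0$. As $n\alpha<\eps<1$, we can use \eqref{eq:GN} to get
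\[
 \|z_{k+1}-z_k\|_p\lesssim h_k^{(1-n\alpha)\eps/2}\,h_k^{n\alpha(\eps-1)/2}=h_k^\beta .
\]
These bounds are summable, and $z_k\to v(t')$ in $\L^2$. Therefore
\begin{equation}\label{eq:final}
 \|v(t')-v_{t,h}\|_p\lesssim h^\beta .
\end{equation}
Taking $t'=t$ and $t'=t+h$ gives $\|v(t+h)-v(t)\|_p\lesssim h^\beta$ for $h\le1/2$. Moreover, $\|v_{t,1/2}\|_p\lesssim1$ by \eqref{eq:GN}, \eqref{eq:normal} and \eqref{eq:approx}, so \eqref{eq:final} gives $\sup_t\|v(t)\|_p\lesssim1$. This also takes care of increments with $h>1/2$.
\end{proof}

\section{Local estimates}\label{sec:local}

Let $u$ be a weak solution of \eqref{eq:system} in $\Omega$ and let $\chi\in\Cont_0^\infty(\Omega)$. By the product rule, $v:=\chi u\in V$ solves $\partial_tv-\div A\nabla v=\widetilde f+\div\widetilde F$ in $\ree$, where
\begin{equation}\label{eq:tilde}
 \widetilde f=\chi f+u\,\partial_t\chi-(A\nabla u+F)\cdot\nabla\chi,\qquad \widetilde F=\chi F-A(u\nabla\chi).
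\end{equation}
To check \eqref{eq:normal} we use the usual Caccioppoli inequality, whose proof we recall.

\begin{lem}\label{lem:cacc}
Suppose that $f,F\in\Lloc^2(\Omega)$ and let $U:=(|u|+|f|+|F|)\mathbf 1_{\operatorname{supp}\chi}$. Then
\[
 \sup_t\|v(t)\|_2+\|\nabla v\|_2\lesssim\|U\|_2,
\]
with a constant depending also on $\chi$.
\end{lem}

\begin{proof}
We have $\widetilde f,\widetilde F\in\L^2(\ree)$, so \eqref{eq:energy} applies to $v$. Pointwise, $|v|+|\widetilde F|\lesssim U$. Since $\chi\nabla u=\nabla v-u\nabla\chi$, we also have $|\widetilde f||v|=|\chi\widetilde f||u|\lesssim(U+|\nabla v|)U$. Thus \eqref{eq:energy}, \eqref{eq:garding} and Young's inequality give
\[
 \frac{\mathrm d}{\mathrm dt}\|v(t)\|_2^2+\lambda\|\nabla v(t)\|_2^2\lesssim\|U(t)\|_2^2 .
\]
Integrate this, starting from a time before the support of $\chi$.
\end{proof}

Here is the quantitative form of Theorem~\ref{thm:main}.

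\begin{thm}\label{thm:local}
Let $u$ be a weak solution of $\partial_tu-\div A\nabla u=0$ in $\Omega$, let $\Omega'\Subset\Omega$ be a cylinder and let $\chi\in\Cont_0^\infty(\Omega')$. If $p\ge2$ is such that $\beta>0$ in \eqref{eq:exponents}, then
\[
 \|\chi u\|_{\Cont^\beta(\L^p)}\lesssim\|u\|_{\L^2(\Omega')},
\]
with a constant depending also on $\chi$ and $\Omega'$.
\end{thm}

\begin{proof}
Let $N:=\|u\|_{\L^2(\Omega')}$ and $v:=\chi u$. Lemma~\ref{lem:cacc} gives $\sup_t\|v(t)\|_2+\|\nabla v\|_2\lesssim N$. Applied with $\partial_j\chi$ in place of $\chi$, it gives $\esssup_t\|\widetilde F(t)\|_2\lesssim N$. Applied with a cut-off in $\Cont_0^\infty(\Omega')$ that equals $1$ near $\operatorname{supp}\chi$, it gives $\|\widetilde f\|_2\lesssim N$. Hence $v$ satisfies \eqref{eq:normal} after division by a multiple of $N$, and Proposition~\ref{prop:global} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
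Choose $p>2$ with $n(1/2-1/p)<\eps$, and apply Theorem~\ref{thm:local} with $\chi=1$ on a given compact subset of $\Omega$.
\end{proof}

\section{Inhomogeneous systems and half-order derivatives}\label{sec:inhom}

We turn to statement (ii) of the introduction. Let $(\tau,\xi)$ be the Fourier variables of $(t,x)$, and let $\dhalf$ and $H_t$ have the symbols $|\tau|^{1/2}$ and $\ii\operatorname{sgn}\tau$. For $2\le q<\infty$ define $q_*>1$ by $1/q_*=1/q+1/(n+2)$. Let $2^*:=2+4/n$, so that $(2^*)_*=2$.

\begin{thm}\label{thm:inhom}
There is $p_0\in(2,2^*]$, depending only on ellipticity and dimensions, such that the following holds for $2<p\le p_0$. Let $u$ be a weak solution of \eqref{eq:system} in $\Omega$ with $f\in\Lloc^{p_*}(\Omega)$ and $F\in\Lloc^p(\Omega)$. Let $\Omega'\Subset\Omega$ be a cylinder, $\chi\in\Cont_0^\infty(\Omega')$ and $v:=\chi u$. Then
\begin{multline*}
 \|\nabla v\|_p+\|\dhalf v\|_p+\|H_t\dhalf v\|_p+\|v\|_{\Cont^\alpha(\L^p)}\\
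 \lesssim\|u\|_{\L^2(\Omega')}+\|F\|_{\L^p(\Omega')}+\|f\|_{\L^{p_*}(\Omega')},
\end{multline*}
with a constant depending also on $\chi$ and $\Omega'$.
\end{thm}

We compare the system with a heat equation. Put
\[
 \cD w:=(w,\nabla w),\qquad \cD^*(g_0,g):=g_0-\div g,\qquad \bA:=\operatorname{diag}(\kappa+\lambda,A),
\]
so that $\cD^*\cD=1-\Delta$ and $\cD^*\bA\cD=\kappa+\lambda-\div A\nabla$. Let $M:=\max(\Lambda,\kappa+\lambda)$ and $\mu:=M^2/\lambda$. For $w\in V$, \eqref{eq:garding} gives $\Re\iint\bA\cD w\cdot\overline{\cD w}\ge\lambda\|\cD w\|_2^2$. Expanding the square, we find
\begin{equation}\label{eq:contraction}
 \|(1-\mu^{-1}\bA)\cD w\|_2^2\le\Big(1-\frac{2\lambda}{\mu}+\frac{M^2}{\mu^2}\Big)\|\cD w\|_2^2=\Big(1-\frac{\lambda^2}{M^2}\Big)\|\cD w\|_2^2 .
\end{equation}
Let $B$ be the Fourier multiplier with symbol $b:=(\ii\tau+\mu+\mu|\xi|^2)^{-1/2}$. It is invertible on tempered distributions, and $B^{-2}=\partial_t+\mu\cD^*\cD$. We need its standard mapping properties.

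\begin{lem}\label{lem:B}
Let $2\le q<\infty$.
\begin{enumerate}
\item[(i)] The operators $\cD B$, $B\cD^*$, $\dhalf B$, $H_t\dhalf B$ and $(1-\partial_t^2)^{1/4}B$ are bounded on $\L^q(\ree)$. For $q=2$ the first two have norm at most $\mu^{-1/2}$.
\item[(ii)] $B$ is bounded from $\L^{q_*}(\ree)$ to $\L^q(\ree)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\zeta=(\tau,\xi)$. By the Marcinkiewicz theorem \cite[Cor.~5.2.5]{Grafakos}, a symbol $\sigma$ that is smooth off the coordinate hyperplanes is an $\L^q$ multiplier if $\zeta^\nu\partial^\nu\sigma$ is bounded for all $\nu\in\{0,1\}^{n+1}$. Since
\[
 |\zeta^\nu\partial^\nu b|\lesssim|b|\lesssim(1+|\tau|^{1/2}+|\xi|)^{-1},
\]
the product rule shows that all symbols in (i) qualify. The bound for $q=2$ follows from $\mu(1+|\xi|^2)|b|^2\le1$.

For (ii), the formula $z^{-1/2}=\int_0^\infty(\pi t)^{-1/2}\mathrm e^{-tz}\dd t$, valid for $\Re z>0$, shows that $B$ is convolution with
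\[
 k(t,x)=\mathbf 1_{t>0}\,(\pi t)^{-1/2}(4\pi\mu t)^{-n/2}\mathrm e^{-\mu t-|x|^2/(4\mu t)}\lesssim(|t|^{1/2}+|x|)^{-n-1}.
\]
Hence $k$ is in weak $\L^r$ for $r=(n+2)/(n+1)$. The weak Young inequality \cite[Sec.~1.4]{Grafakos} states that $\|k*g\|_q\lesssim\|k\|_{r,\infty}\|g\|_s$ if $1+1/q=1/r+1/s$ and $1<q,r,s<\infty$. Here $s=q_*$.
\end{proof}

\begin{lem}\label{lem:neumann}
There is $p_0\in(2,2^*]$, depending only on ellipticity and dimensions, with the following property. If $2\le q\le p_0$ and $v\in V$ solves $\partial_tv+\cD^*\bA\cD v=g$ in $\ree$ with $Bg\in\L^2\cap\L^q$, then $\|B^{-1}v\|_q\lesssim\|Bg\|_q$.
\end{lem}

\begin{proof}
The equation reads $B^{-2}v=\mu\cD^*(1-\mu^{-1}\bA)\cD v+g$. Applying $B$, we see that $G:=B^{-1}v$ belongs to $\L^2$ and satisfies
\[
 G=SG+Bg,\qquad S:=\mu B\cD^*(1-\mu^{-1}\bA)\cD B .
\]
By Lemma~\ref{lem:B}(i) and \eqref{eq:contraction}, $S$ is bounded on $\L^4$ and $\|S\|_{2\to2}^2\le1-\lambda^2/M^2$. The Riesz--Thorin theorem for $\IC^m$-valued functions \cite[Thm.~2.2.1]{HNVW} gives
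\[
 \|S\|_{q\to q}\le\|S\|_{2\to2}^{1-\theta}\|S\|_{4\to4}^{\theta},\qquad \theta=2-4/q\in[0,1].
\]
The right-hand side stays below a constant less than $1$ on some interval $2\le q\le p_0$. Thus the series $G=\sum_{j\ge0}S^jBg$, which converges in $\L^2$, also converges in $\L^q$ with the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inhom}]
Let $N$ be the right-hand side of the asserted estimate and let $K:=\operatorname{supp}\chi$.

\medskip\noindent\textbf{Step 1: The gradient in $\L^2$.}
Put $z:=B^2(\mathbf 1_{\Omega'}f)$. Lemma~\ref{lem:B} gives $\|\cD z\|_2\lesssim\|f\|_{\L^{2_*}(\Omega')}\lesssim N$. In $\Omega'$ we have
\[
 \partial_t(u-z)-\div A\nabla(u-z)=\mu z+\div\big(F+(A-\mu)\nabla z\big).
\]
These data are in $\L^2(\Omega')$. Lemma~\ref{lem:cacc} for $u-z$, with a cut-off equal to $1$ near $K$, therefore yields $\|\nabla u\|_{\L^2(K)}\lesssim N$.

\medskip\noindent\textbf{Step 2: Higher integrability.}
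The function $v$ solves the equation of Lemma~\ref{lem:neumann} with $g=(\kappa+\lambda)v+\widetilde f+\div\widetilde F$. For $q\in\{2,p\}$ we have $q_*\le p_*\le2$. So Lemma~\ref{lem:B}, \eqref{eq:tilde}, Step~1 and H\"older's inequality on $K$ give
\begin{equation}\label{eq:Bg}
 \|Bg\|_q\lesssim\|v\|_{q_*}+\|\widetilde f\|_{q_*}+\|\widetilde F\|_q\lesssim N+\|u\nabla\chi\|_q .
\end{equation}
For $q=2$ the right-hand side is $\lesssim N$, and Lemmas~\ref{lem:B}(ii) and~\ref{lem:neumann} yield $\|\chi u\|_{2^*}\lesssim\|B^{-1}v\|_2\lesssim N$. The same argument applies with $\partial_j\chi$ in place of $\chi$. Since $p\le2^*$, it follows that $\|u\nabla\chi\|_p\lesssim N$. Now \eqref{eq:Bg} and Lemma~\ref{lem:neumann} with $q=p$ give $\|B^{-1}v\|_p\lesssim N$. By Lemma~\ref{lem:B}(i),
\[
 \|\nabla v\|_p+\|\dhalf v\|_p+\|H_t\dhalf v\|_p+\|(1-\partial_t^2)^{1/4}v\|_p\lesssim N .
\]

\medskip\noindent\textbf{Step 3: H\"older continuity.}
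For $p>2$ the Sobolev embedding on the line \cite[Sec.~2.8.1]{Triebel} states that
\[
 \sup_t|\phi(t)|+\sup_{t\ne s}\frac{|\phi(t)-\phi(s)|}{|t-s|^\alpha}\lesssim\|(1-\partial_t^2)^{1/4}\phi\|_{\L^p(\R)}
\]
for the continuous representative of $\phi$. As in \cite{ABES,BES}, we apply it to $\phi=v(\cdot,x)$ for almost every $x$ and integrate the $p$-th power in $x$. This gives $\|v\|_{\Cont^\alpha(\L^p)}\lesssim N$.
\end{proof}

\begin{rem}
Let $Q$ be a ball of radius $r$ and $I$ an interval of length comparable to $r^2$. Suppose that $\Omega':=\gamma^2I\times\gamma Q\Subset\Omega$ for some $\gamma>1$. For $r=1$, Theorem~\ref{thm:inhom} with $\chi=1$ on $I\times Q$ is the estimate of \cite[Thm.~8.1]{ABES}. For general $r$, apply it to $u(r^2t,rx)$ to obtain
\begin{multline*}
 \Big(\fint_{I\times Q}|\nabla u|^p\Big)^{\frac1p}
 +\frac1r\sup_{t\in I}\Big(\fint_Q|u(t)|^p\Big)^{\frac1p}
 +\frac{r^{2\alpha}}{r}\sup_{\substack{t,s\in I\\ t\ne s}}\Big(\fint_Q\frac{|u(t)-u(s)|^p}{|t-s|^{\alpha p}}\Big)^{\frac1p}\\
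 \lesssim\frac1r\Big(\fint_{\Omega'}|u|^2\Big)^{\frac12}+\Big(\fint_{\Omega'}|F|^p\Big)^{\frac1p}+r\Big(\fint_{\Omega'}|f|^{p_*}\Big)^{\frac1{p_*}}.
\end{multline*}
This rescaling, which is also the one used in \cite{ABES}, preserves $\lambda,\Lambda$ and replaces $\kappa$ by $\kappa r^2$. The constant is therefore uniform for bounded $r$, and for all $r$ if $\kappa=0$. Theorem~\ref{thm:local} rescales in the same way.
\end{rem}

\end{document}
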